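\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\begin{document}

\title[A short proof of the Boston--Shalev conjecture]{Derangements in finite simple groups and a short proof of the Boston--Shalev conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a series of four papers, Fulman and Guralnick showed that outside a finite set of exceptions, the proportion of derangements in a finite simple transitive permutation group is at least $.016$. This settled a conjecture of Boston et al.\ and Shalev. We give a short proof which is independent of that series and yields the constant $.025$. It uses no generating functions and no bounds on class numbers. For groups of bounded rank it uses no information about maximal subgroups.
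\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group acting transitively on a set $X$ with $|X|>1$. The elements of $G$ which move every point are its derangements. Jordan proved that they exist, and Cameron and Cohen \cite{CC} showed that they make up at least $1/|X|$ of the group. The surveys \cite{H} and \cite{Se} explain how such results are used in other areas.

Boston et al.\ \cite{BDF} and Shalev conjectured that for simple groups, the bound $1/|X|$ can be replaced by a positive absolute constant. For alternating groups this follows from work of Dixon \cite{D} and of \L uczak and Pyber \cite{LuP}. The groups of Lie type were treated by Fulman and Guralnick \cite{FG1,FG2,FG3,FG4}. Their final result \cite[Theorem 1.1]{FG4} gives the bound $.016$ outside a finite set of groups (a value near $1/25$ had been announced in \cite{FG1}). We give a short proof of their theorem, in the following form.

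\begin{theorem} \label{main}
For all but finitely many finite simple groups $G$, the proportion of derangements in every transitive action of $G$ of degree greater than $1$ is at least $1/40$.
\end{theorem}

The conjecture follows, since Jordan's theorem takes care of the exceptions. A variant of the argument recovers \cite[Theorem 1.2]{FG4} as well, though without a numerical constant.

\begin{theorem} \label{regss}
There is an absolute constant $\delta_0>0$ such that in every transitive action of degree greater than $1$ of a sufficiently large finite simple group of Lie type, the proportion of regular semisimple derangements is at least $\delta_0$.
\end{theorem}

The original proof uses a description of the maximal subgroups in bounded rank \cite{FG1}, bounds on class numbers and centralizer orders \cite{FG2}, cycle indices and proportions of regular semisimple elements \cite{FG3,FNP}, and the theorem of \L uczak and Pyber. It also shows that the proportion of derangements tends to $1$ for many actions, which we do not reprove. Eberhard and Garzoni \cite{EG} gave a second treatment of subspace, imprimitive and extension field actions, based on the factorization of random polynomials. They rely on \cite{FG2} for all other actions.

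We use none of these results. Besides the list of finite simple groups and standard facts about reductive groups, Weyl groups and primitive divisors, we quote the theorems of Aschbacher \cite{As} and Liebeck \cite{Li} on subgroups of classical groups. These are needed only in large rank, and only for the orders of the subgroups.

There are three main ideas.
\begin{enumerate}
\item Most elements have few fixed points, and the centralizer of an element permutes its fixed points. So if derangements are rare, a point stabilizer contains, up to conjugacy, a large part of most centralizers.
\item In bounded rank, the maximal tori of which a proper subgroup contains a large part cannot generate the algebraic group. We prove this by counting polynomials of low degree. What remains is a question about the Weyl group, as in \cite{FG1}.
\item An element is a derangement as soon as its semisimple part is one. The semisimple part of a random element is distributed exactly as a random element of a random maximal torus. Thus small fields need no separate treatment.
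\end{enumerate}
The distributional identity in (3) goes back to Lehrer \cite{Le} and to Isaacs, Kantor and Spaltenstein \cite{IKS}, and was developed by Niemeyer and Praeger \cite{NP2}. Our use of primitive divisors is modeled on \cite{GPPS} and \cite{NP1}, although we do not need the classification in \cite{GPPS}. Orders of elements were used to find derangements in linear groups by Shalev \cite{Sh}.

Section \ref{background} collects the facts we need about fixed points, tori and subgroups of classical groups. Section \ref{weyl} proves two estimates for Weyl groups. Sections \ref{alt}, \ref{bounded} and \ref{large} treat alternating groups, groups of bounded rank and classical groups of large rank respectively, and Section \ref{proof} deduces Theorem \ref{main}. The appendix, which is not needed for Theorem \ref{main}, proves Theorem \ref{regss}.

\section{Background} \label{background}

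This section fixes notation and recalls some known results. Random elements of finite sets are always uniformly distributed. For a proper subgroup $H$ of a finite group $G$, let $\fix(g)$ be the number of fixed points of $g$ on $G/H$, and let $\delta(G,H)$ be the proportion of derangements. Enlarging $H$ cannot increase $\delta(G,H)$.

\begin{lemma} \label{mean}
Let $g$ be a random element of $G$.
\begin{enumerate}
\item $\PP(\fix(g)>K) \le 1/K$ for all $K>0$.
\item $\delta(G,H) \ge \frac12 \PP(\fix(g) \ne 1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mean of $\fix(g)$ is $1$, which gives (1). It also shows that $\delta(G,H)$ is the mean of $\max(\fix(g)-1,0)$. Hence $\delta(G,H) \ge \PP(\fix(g) \ge 2)$, which gives (2).
\end{proof}

We next recall some facts about maximal tori; see \cite[Chapter 3]{Ca} and \cite[Chapters 22--25]{MT}. Let $\bG$ be a simply connected simple algebraic group with root system $\Sigma$, let $F$ be a Steinberg endomorphism, and let $G=\bG^F$. The Suzuki and Ree groups are included. Choose any $F$-stable maximal torus $\bT_0$, with Weyl group $W$. Give the real span of its characters the $W$-invariant inner product for which the shortest nonzero character has length $1$, and transport this to the other maximal tori by conjugation. Then $F$ acts on this space as $q\sigma$, where $q>1$ is real and $\sigma$ is an isometry normalizing $W$. The order formula gives $|G| \le (2q)^{\dim \bG}$.

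If $\bT=x\bT_0x^{-1}$ is $F$-stable, then $x^{-1}F(x)$ represents an element $w \in W$. Under the identification given by $x$, the map $F$ acts on the characters of $\bT$ as $qy$, where $y=\sigma w^{-1}$. We say that $\bT$ has \emph{type} $y$. This gives a bijection between the $G$-classes of $F$-stable maximal tori and the $W$-classes in the coset $W\sigma$. Moreover $|N_G(\bT)|=|\bT^F||C_W(y)|$.

\begin{lemma}[\cite{IKS,Le,NP2}] \label{sample}
Choose at random an element $y \in W\sigma$, then a torus $\bT$ of type $y$, and then an element $t \in \bT^F$. Then $t$ has the same distribution as the semisimple part of a random element $g \in G$.
\end{lemma}

\begin{proof}
Each pair $(\bT,t)$ is chosen with probability
\[ \frac{1}{|C_W(y)|} \cdot \frac{|N_G(\bT)|}{|G|} \cdot \frac{1}{|\bT^F|} = \frac{1}{|G|}. \]
The $F$-stable maximal tori containing a given semisimple $s \in G$ are those of the connected reductive group $C_{\bG}(s)$. The elements of $G$ with semisimple part $s$ correspond to the unipotent elements of $C_G(s)$. By two theorems of Steinberg \cite[Theorems 3.4.1 and 6.6.1]{Ca}, both sets have size $|C_G(s)|_p^2$, where $p$ is the characteristic.
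\end{proof}

Since the semisimple part of $g$ is a power of $g$, it follows that
\[ \delta(G,H) \ge \PP(t \text{ is a derangement}). \]
An element whose semisimple part is regular is itself semisimple. So the probability that $t$ is a regular derangement equals the proportion of regular semisimple derangements in $G$.

\begin{lemma} \label{character}
Let $\chi$ be a nonzero character of an $F$-stable maximal torus $\bT$. If $\chi$ is trivial on a subgroup of index $k$ in $\bT^F$, then $k\|\chi\| \ge q-1$.
\end{lemma}

\begin{proof}
The character $k\chi$ is trivial on $\bT^F$, so it equals $(F-1)\psi$ for some character $\psi \neq 0$ \cite[Proposition 3.2.3]{Ca}. Since $\|F\psi\|=q\|\psi\|$ and $\|\psi\| \ge 1$, the claim follows.
\end{proof}

Finally, let $G$ be one of the classical groups $SL(d,q)$, $SU(d,q)$, $Sp(d,q)$, $\Omega^{\pm}(d,q)$, or $\Omega(d,q)$ with $dq$ odd. Its natural module $V$ has dimension $d$ over $\F_Q$, where $Q=q^2$ in the unitary case and $Q=q$ otherwise. We need only the following weak form of the theorems of Aschbacher and Liebeck.

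\begin{theorem}[\cite{As,Li}] \label{AL}
Let $d$ be sufficiently large. Let $H$ be an irreducible maximal subgroup of $G$, other than $O^{\pm}(d,q)$ in $Sp(d,q)$ with $q$ even. Then one of the following holds.
\begin{enumerate}
\item $|H|$ divides $R\,|GL(\lfloor d/2 \rfloor,Q)|^d$ for a positive integer $R \le Q^{3d}(d+2)!$.
\item $|H|$ divides $d(Q-1)|J|$, where $J$ is one of:
\begin{enumerate}
\item $GL(d,Q_0)$, with $\F_{Q_0}$ a proper subfield of $\F_Q$;
\item $GL(d/b,Q^b)$, with $b$ a prime which is odd unless $G$ is linear;
\item $Sp(d/2,q^2)$, $O^{\epsilon}(d/2,q^2)$ or $U(d/2,q)$, with $G$ symplectic or orthogonal;
\item $Sp(d,q)$, $O^{\epsilon}(d,q)$ or $U(d,q^{1/2})$, with $G$ linear.
\end{enumerate}
\end{enumerate}
\end{theorem}

Indeed, $H$ lies in one of the classes $\mathcal{C}_2,\dots,\mathcal{C}_8,\mathcal{S}$ of \cite[Theorem 1.2.1 and Tables 3.5.A--F]{KL}. The classes $\mathcal{C}_3$, $\mathcal{C}_5$ and $\mathcal{C}_8$ give (2). Groups in $\mathcal{C}_2$, $\mathcal{C}_4$ and $\mathcal{C}_7$ permute at most $d$ summands or tensor factors of dimension at most $d/2$, so they satisfy (1) with $R=d!$. In the other two classes (1) holds with $R=|H/Z(G)|$. For $\mathcal{C}_6$ this order is $d^{O(\log d)}$. For $\mathcal{S}$, Liebeck's theorem says that it is less than $Q^{3d}$ unless $H/Z(G)$ is alternating or symmetric of degree $d+1$ or $d+2$.

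\section{Estimates for Weyl groups} \label{weyl}

This section contains the combinatorial part of the proof. The first lemma adapts an induction of Dixon \cite{D}. Let $p_L(m)$ be the proportion of elements of $S_m$ with no cycle of length at most $L$, and put $p_L(0)=1$.

\begin{lemma} \label{short}
Let $L \ge 1$.
\begin{enumerate}
\item If $m>L$, then $p_L(m) \ge 1/(2L+1)$.
\item Let $1 \le j \le L$ and $n \ge L+j$. The probability that the cycles of length at most $L$ cover fewer than $j$ letters is at least $j/(2L+1)$ in $S_n$, and at least $(j-2)/(2L+1)$ in $A_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The length of the cycle containing $1$ is uniformly distributed. So by induction,
\[ m\,p_L(m) = 1+\sum_{L<i<m-L} p_L(i) \ge 1+\frac{m-2L-1}{2L+1} = \frac{m}{2L+1}. \]
For $i \le L$, the short cycles cover exactly $i$ letters in $\binom{n}{i}\, i!\,(n-i)!\,p_L(n-i)$ permutations, that is, with probability $p_L(n-i)$. If $i \ge 2$, exactly half of these permutations are even. Now sum over $i<j$.
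\end{proof}

Take $L=j=k \le n/2$. We see that the proportion of elements which fix no $k$-set is at least $1/3$ in $S_n$ (Dixon's bound), and at least $1/7$ in $A_n$ if $k \ge 3$.

The next lemma is well known.

\begin{lemma} \label{coxeter}
Let $c$ be a Coxeter element of an irreducible Weyl group $W$, and let $h$ be its order. Then $|C_W(c)|=h$, and $c$ lies in no proper reflection subgroup of $W$.
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/h}$. Recall that $C_W(c)=\langle c \rangle$, that $c$ has a $\zeta$-eigenvector on no reflecting hyperplane, and that its eigenvalues are the $\zeta^{m_i}$, where $0<m_i<h$ are the exponents of $W$ (see \cite{Sp}). Suppose that $c$ lies in a reflection subgroup $W'$ with exponents $m_i' \ge 0$. Then $c$ is a regular element of $W'$, so by \cite[Theorem 4.2(v)]{Sp} its eigenvalues are the $\zeta^{-m_i'}$. As $c$ is real, they are also the $\zeta^{m_i'}$. After reordering, $m_i' \equiv m_i \pmod h$, and so $m_i' \ge m_i$. The sum of the exponents is the number of reflections, whence $W'=W$.
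\end{proof}

We regard the Weyl group $B_n$ as the group of signed permutation matrices. The sign of a cycle is the product of the corresponding matrix entries.

\begin{prop} \label{coset}
Let $W$ and $\sigma$ be as in Section \ref{background}, and let $W'$ be a proper reflection subgroup of $W$ normalized by $\sigma$. Then at least $1/30$ of the elements of $W\sigma$ lie in no $W$-conjugate of $W'\sigma$.
\end{prop}

\begin{proof}
The set $W'\sigma$ is stable under conjugation by $W'$. If its stabilizer in $W$ is larger, it has at most $|W:W'|/2$ conjugates, and these cover at most half of $W\sigma$. So assume that the stabilizer is $W'$.

\emph{Exceptional types.} It suffices to find $y \in W\sigma$ with $|C_W(y)| \le 30$ such that a power of $y$ or of $-y$ lies in $W$ but in no proper reflection subgroup. For if a conjugate of $y$ were in $W'\sigma$, the corresponding power would stabilize $W'\sigma$ and so lie in $W'$. Thus the whole class of $y$ is missed.

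The Coxeter numbers of these types are at most $30$. If $W\sigma=\pm W$, take $y=\pm c$ and use Lemma \ref{coxeter}. Otherwise let $\tau \in W\sigma$ be the symmetry of the Coxeter diagram, and let the $s_i$ be the simple reflections. Take $y=s_1\tau$ for ${}^2B_2$ and ${}^2G_2$, and $y=s_1s_2\tau$ for ${}^2F_4$. Then $y^2$ is a Coxeter element, and Lemma \ref{coxeter} applies again.

For ${}^3D_4$, label the simple roots so that $\tau$ is the cycle $(\alpha_1\,\alpha_3\,\alpha_4)$. Then $y=s_1s_2\tau$ maps
\[ \alpha_4 \mapsto \alpha_2 \mapsto -\alpha_1-\alpha_2 \mapsto -\alpha_3 \mapsto -\alpha_1-\alpha_2-\alpha_4, \]
so its characteristic polynomial is $z^4-z^2+1$. Hence $C_W(y)$ consists of roots of unity in the twelfth cyclotomic field, and has order at most $12$. Also $y^3 \in W$ has square $-1$. The only proper reflection subgroups of rank $4$ have type $4A_1$ and exponent $2$, so $y^3$ lies in no proper reflection subgroup.

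\emph{Classical types.} Here $W\sigma$ is $\pm S_n$, or $B_n$, or a coset of $D_n$ in $B_n$, with $n \ge 2$. Forgetting signs maps $W\sigma$ onto $S_n$ with fibers of equal size. It maps $W'\sigma$ to a coset $Sx$, where $S$ is generated by transpositions and $x$ normalizes $S$. If $x \notin S$, the conjugates of $Sx$ cover at most half of $S_n$, as in the first paragraph. If $x \in S \ne S_n$, then $Sx=S$ fixes a $k$-set for some $1 \le k \le n/2$, and its conjugates miss at least $1/3$ of $S_n$.

So let $S=S_n$. Then $W$ is $B_n$ or $D_n$, and after conjugating by a diagonal matrix we may assume that $W'$ contains the permutation matrices. Any further reflection would force $W'=D_n$ and $W=B_n$, contrary to our assumption on the stabilizer. Thus $W'=S_n$. Its normalizer in $B_n$ is $\{\pm1\} \times S_n$, so $W'\sigma=\epsilon S_n$ with $\epsilon=\pm1$. In any conjugate of this coset, every cycle of length $m$ has sign $\epsilon^m$. But a random element of $W\sigma$ has more than one cycle with probability at least $1/2$, and then the cycle containing $1$ has either sign with equal probability, whatever its length. So at least $1/4$ of $W\sigma$ is missed.
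\end{proof}

\section{Alternating groups} \label{alt}

This section illustrates the first idea of the introduction: if $\fix(g)=1$, then $C_G(g)$ lies in a conjugate of $H$.

\begin{theorem} \label{altthm}
If $n$ is sufficiently large and $H$ is a maximal subgroup of $A_n$, then $\delta(A_n,H) \ge 1/40$.
\end{theorem}

\begin{proof}
If $H$ stabilizes a $k$-set with $3 \le k \le n/2$, then $\delta(A_n,H) \ge 1/7$ by Lemma \ref{short}.

Suppose that $H$ is the stabilizer of a $k$-set with $k \le 2$, or is primitive. Let $g$ fix at least three letters. In the first case $\fix(g) \ge 3$. In the second, $g$ commutes with a $3$-cycle, and by a theorem of Jordan no proper primitive subgroup of $A_n$ contains one. In both cases $\fix(g) \ne 1$. Since $A_n$ is $(n-2)$-transitive, the number of letters fixed by a random element has the same first $n-2$ moments as a Poisson variable of mean $1$. So the proportion of such $g$ tends to $1-5/(2e)>.08$, and Lemma \ref{mean}(2) applies.

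Finally let $H$ preserve a partition into blocks of size $a$, with $2 \le a \le n/2$. If an $m$-cycle with $m>n/2$ preserves such a partition, then $a$ divides $m$. Otherwise some block would contain both a fixed letter and a moved letter, and so would contain the whole cycle. There are at least $n/8-O(1)$ odd $m$ with $n/2<m \le n-2$ which are not divisible by $a$. For each of them, a random $g \in A_n$ has a cycle of length $m$ with probability $1/m$, and these events are disjoint. Such a $g$ commutes with its $m$-cycle, so $\fix(g) \ne 1$. Thus $\delta(A_n,H) \ge 1/16-o(1)$.
\end{proof}

\section{Groups of bounded rank} \label{bounded}

This section treats the groups $G=\bG^F$ with a fixed root system $\Sigma$ as $q \rightarrow \infty$. Let $H$ be a proper subgroup of $G$ containing $Z(G)$. Put $K=200$, and let $\cT$ be the set of $F$-stable maximal tori $\bT$ with
\[ |\bT^F : \bT \cap H| \le K. \]
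Let $N=\dim \bG$ and let $\rho$ be the length of a long root. Both depend only on $\Sigma$.

The following lemma takes the place of the structure theory of subgroups in \cite{LaP} and \cite{LS}. The device of separating the weights of a torus by a finite subgroup is familiar from \cite{LS}; here it is applied to functions on $\bG$.

\begin{lemma} \label{poly}
If $q$ is sufficiently large, the tori in $\cT$ generate a proper subgroup of $\bG$.
\end{lemma}

\begin{proof}
Let $b$ be the largest integer less than $(q-1)/(2K\rho)$. Let $P$ be the space of functions on $\bG$ which are polynomials of degree at most $b$ in the matrix entries of the adjoint representation. This representation has finite kernel, so some $N$ of the entries are algebraically independent. Hence
\[ \dim P \ge \binom{b+N}{N} \ge \frac{1}{N!} \left( \frac{q-1}{2K\rho} \right)^N. \]
The group $\bG$ acts on $P$ by right translation, and the subspace $I$ of functions vanishing on $H$ is $H$-invariant.

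Let $\bT \in \cT$. Each weight of $\bT$ on $P$ is a sum of at most $b$ roots, so the difference of two weights has length at most $2b\rho<(q-1)/K$. By Lemma \ref{character}, distinct weights remain distinct on $\bT \cap H$. Thus $I$ is the sum of its intersections with the weight spaces of $\bT$, and so is $\bT$-invariant.

Suppose that $\cT$ generates $\bG$. Then $I$ is $\bG$-invariant. Its members all vanish at the identity, so they vanish everywhere, and $I=0$. Therefore $|H| \ge \dim P$. As $|G| \le (2q)^N$, the index $|G:H|$ is bounded independently of $q$. This is impossible for large $q$, since the simple group $G/Z(G)$ acts faithfully on $G/H$.
\end{proof}

\begin{theorem} \label{boundedthm}
If $q$ is sufficiently large in terms of $\Sigma$, then at least $1/40$ of the elements of $G$ are regular semisimple derangements on $G/H$.
\end{theorem}

\begin{proof}
We claim that at least $1/30$ of the elements of $W\sigma$ are not types of tori in $\cT$. We may assume that $\cT$ is nonempty, and choose $\bT_0 \in \cT$. The group $\bY$ generated by $\cT$ is closed, connected and $F$-stable, and it is proper by Lemma \ref{poly}. The group $W'=N_{\bY}(\bT_0)/\bT_0$ is the Weyl group of the reductive group $\bY/R_u(\bY)$. So it is a reflection subgroup of $W$, and it is normalized by $\sigma$. If $W'=W$, then $\bY/R_u(\bY)$ has the same rank and the same number of roots as $\bG$, hence the same dimension, which is false. Every member of $\cT$ is conjugate to $\bT_0$ in $\bY$, and so has a type in $W'\sigma$. The claim now follows from Proposition \ref{coset}.

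Choose $y$, $\bT$ and $t$ as in Lemma \ref{sample}. The group $\bT^F$ permutes the fixed points of $t$. If $1 \le \fix(t) \le K$, it therefore has an orbit of size at most $K$, which means that a $G$-conjugate of $\bT$ is in $\cT$. So with probability at least $1/30$, either $\fix(t)=0$ or $\fix(t)>K$.

By Lemma \ref{character}, a given root takes the value $1$ on $t$ with probability at most $\rho/(q-1)$. By Lemmas \ref{mean}(1) and \ref{sample}, the probability that $t$ is regular with $\fix(t)>K$ is at most $1/K$. Hence $t$ is a regular derangement with probability at least
\[ \frac{1}{30}-\frac{1}{200}-\frac{|\Sigma|\rho}{q-1}, \]
which exceeds $1/40$ for large $q$.
\end{proof}

\section{Classical groups of large rank} \label{large}

This section treats the classical groups $G$ of Section \ref{background} as $d \rightarrow \infty$. All estimates are uniform in $q$ and in the subgroup $H$. Subsection \ref{prelim} describes the random element $t$. Subsection \ref{small} deals with stabilizers of small subspaces and of quadratic forms, and Subsection \ref{other} with all other maximal subgroups.

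\subsection{Preliminaries on tori} \label{prelim}

Let $n=d$ if $G$ is linear or unitary, and $n=\lfloor d/2 \rfloor$ otherwise. Apply Lemma \ref{sample} to the simply connected group, and write $t$ also for the image of $t$ in $G$. The permutation underlying $y$ is a random element of $S_n$. In the symplectic and orthogonal cases its cycles carry signs. Given the permutation, each sign is uniformly distributed provided that there is more than one cycle. We use the following standard description of the tori (see for instance \cite{BG}).

\begin{enumerate}
\item[(T1)] Given $y$ and $\bT$, the element $t$ is random in $T \cap G$, where $T$ is the corresponding maximal torus of $GL$, $U$, $Sp$ or $SO$. The index $|T:T \cap G|$ divides $Q-1$ and is at most $q+1$.
\item[(T2)] $T$ is a direct product of cyclic subgroups of $\overline{\F}_q^{\,*}$, one for each cycle $c$ of $y$. If $c$ has length $m$, the factor has order $q^m-1$ in the linear case, $q^m-(-1)^m$ in the unitary case, and $q^m-\sign(c)$ otherwise.
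\item[(T3)] The coordinate $\lambda_c$ of $t$ contributes the following eigenvalues on $V$, for $0 \le i<m$: the $\lambda_c^{q^i}$ in the linear case, the $\lambda_c^{(-q)^i}$ in the unitary case, and the $\lambda_c^{\pm q^i}$ otherwise. In odd dimensional orthogonal groups there is one more eigenvalue $1$, on a nondegenerate line $\ell$.
\item[(T4)] Let $\sign(y)$ be the product of the signs of the cycles. In odd dimensional orthogonal groups, $\ell^{\perp}$ has type $\sign(y)$. In $Sp(d,q)$ with $q$ even, $T$ preserves a quadratic form of type $\sign(y)$ which polarizes to the symplectic form.
\end{enumerate}

\subsection{Small subspaces and quadratic forms} \label{small}

\begin{theorem} \label{smallthm}
Let $d$ be sufficiently large. Suppose that $H$ stabilizes a subspace of dimension or codimension $k$, where $1 \le k \le d/10$, or that $H=O^{\pm}(d,q)$ and $G=Sp(d,q)$ with $q$ even. Then $\delta(G,H) \ge 1/40$.
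\end{theorem}

\begin{proof}
Put $k=1$ in the second case. Let $j=\max(1,\lfloor k/2 \rfloor)$ and $L=2k+6$, so that $n \ge L+j$ for large $d$. Consider the conditions:
\begin{enumerate}
\item[(i)] the cycles of $y$ of length at most $L$ cover fewer than $j$ letters;
\item[(ii)] for every longer cycle $c$, the degree of $\lambda_c$ over $\F_Q$ exceeds $k$.
\end{enumerate}
By Lemma \ref{short}, (i) holds with probability at least $j/(2L+1)$. Fix $y$ and a cycle $c$ of length $m>L$. By (T1) and (T2), the probability that $\lambda_c$ has degree at most $k$ is at most
\[ (q+1) \sum_{i=1}^k \frac{q^{2i}-1}{q^m-1} \le \frac43 (q+1) q^{2k-m}. \]
The expected number of $m$-cycles is at most $1/m$. So (ii) fails with probability at most
\begin{equation} \label{error}
\frac43 \cdot \frac{q+1}{q-1} \cdot \frac{q^{2k-L}}{L+1} \le \frac{1}{16(L+1)} < \frac{1}{8(2L+1)}.
\end{equation}
Since $k \le 2j+1$, both conditions hold with probability at least
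\begin{equation} \label{good}
\frac{j-1/8}{4k+13} \ge \frac{j-1/8}{8j+17} \ge \frac{7}{200} > \frac{1}{40}.
\end{equation}

Assume (i) and (ii). By (T3), $t$ has at most $2j-2$ eigenvalues of degree at most $k$, counted with multiplicity, or $2j-1$ if $G$ is orthogonal of odd dimension. An invariant subspace of dimension or codimension $k$ would supply $k$ such eigenvalues. So $t$ is a derangement, except possibly in two cases, both with $k=1$.

The first is that $G$ is orthogonal of odd dimension and $H$ stabilizes a line. Here $\ell$ is the only $t$-invariant line. The second is that $H=O^{\pm}(d,q)$. Here $t$ has no eigenvalue $1$. The difference of two invariant quadratic forms with the same polarization is the square of an invariant linear form, so $t$ preserves only the form in (T4). In both cases, (T4) shows that there is a value of $\sign(y)$ for which (i) and (ii) force $t$ to be a derangement. As $W=B_n$, this sign is uniformly distributed and independent of the underlying permutation, and the estimates above remain valid after conditioning on it. The left side of \eqref{good} is now $7/136$, so $\delta(G,H) \ge 7/272>1/40$.
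\end{proof}

\subsection{The other maximal subgroups} \label{other}

Call an integer $e$ \emph{admissible} if $d/2<e<d-1$, where in addition $e$ must be odd if $G$ is unitary, and even if $G$ is symplectic or orthogonal. For admissible $e$ write $Q^e=q^f$, and let $a_e$ be the largest divisor of $q^f-1$ which is prime to $q^i-1$ for all $1 \le i<f$.

Modulo any prime divisor $r$ of $a_e$, the order of $Q$ is $e$. Hence $r \equiv 1 \pmod e$, the $a_e$ are pairwise coprime, and $a_e$ is prime to $|GL(i,Q)|$ for $i<e$. We need two classical facts, valid for $f>6$ (see \cite{Ro}). First, $a_e \ge \Phi_f(q)/f$, where $\Phi_f$ is the cyclotomic polynomial. Since $\Phi_f(q) \ge q^{\varphi(f)} \prod_{i \ge 1}(1-2^{-i})$, this gives $a_e \ge q^{\sqrt d}$ for large $d$. Second, by Zsigmondy's theorem, some prime divisor of $a_e$ divides no $p^i-1$ with $1<p^i<Q^e$.

Let $\cE(H)$ be the set of admissible $e$ for which $a_e$ does not divide $|H|$.

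\begin{lemma} \label{ppd}
For large $d$, the probability that $t$ is a derangement on $G/H$ is at least $(1-2/d)|\cE(H)|/d$.
\end{lemma}

\begin{proof}
For $e \in \cE(H)$, consider the event that $y$ has a cycle $c$ of length $e$ (in the linear and unitary cases) or a negative cycle $c$ of length $e/2$ (otherwise). This length lies strictly between $n/2$ and $n$. So the event has probability $1/e \ge 1/d$, and the events for different $e$ are disjoint.

Choose a prime power $r^u$ which divides $a_e$ but not $|H|$. The factor of $T$ belonging to $c$ has order $q^f-1$ or $q^{f/2}+1$, a multiple of $a_e$. Since $r$ does not divide $Q-1$, (T1) shows that $\lambda_c$ is random in a cyclic group of order divisible by $r^u$. So with probability at least $1-1/r \ge 1-2/d$, the order of $t$ is divisible by $r^u$, and then $t$ lies in no conjugate of $H$.
\end{proof}

\begin{theorem} \label{otherthm}
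Let $d$ be sufficiently large, and let $H$ be a maximal subgroup of $G$ not covered by Theorem \ref{smallthm}. Then $\delta(G,H) \ge 1/40$.
\end{theorem}

\begin{proof}
By Lemma \ref{ppd}, it suffices to show that $|\cE(H)| \ge d/20-o(d)$.

If $H$ is reducible, the $p'$-part of $|H|$ divides $|GL(k,Q)||GL(d-k,Q)|$ for some $d/10<k \le d/2$. Then $\cE(H)$ contains every admissible $e>9d/10$, which is enough. So we may apply Theorem \ref{AL}. Note that there are at least $d/4-O(1)$ admissible integers.

In case (1), every $a_e$ which divides $|H|$ divides $R$. These numbers are pairwise coprime and at least $q^{\sqrt d}$, so there are $O(\sqrt d \log d)$ of them.

In case (2), suppose that $a_e$ divides $|H|$, and let $r$ be the prime given by Zsigmondy's theorem. Since $r \equiv 1 \pmod e$ and $d/2<e<d-1$, it does not divide $d$. Nor does it divide $Q-1$, so it divides $|J|$. For $1 \le i \le d$, the prime $r$ divides $Q^i-1$ only if $i=e$. The order formulas now exclude (a), and in the other cases they give the following conditions.
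\begin{center}
\begin{tabular}{|c|c|} \hline
$J$ & Condition on $e$ \\ \hline\hline
$GL(d/b,Q^b)$ & $e \equiv 0 \pmod b$ \\ \hline
$Sp(d/2,q^2)$, $O^{\epsilon}(d/2,q^2)$ & $e \equiv 0 \pmod 4$ \\ \hline
$U(d/2,q)$ & $e \equiv 2 \pmod 4$ \\ \hline
$Sp(d,q)$, $O^{\epsilon}(d,q)$ & $e \equiv 0 \pmod 2$ \\ \hline
$U(d,q^{1/2})$ & $e \equiv 1 \pmod 2$ \\ \hline
\end{tabular}
\end{center}
The modulus is $2$ only when $G$ is linear, so no two consecutive admissible integers satisfy the condition. Hence $|\cE(H)| \ge d/8-O(1)$.
\end{proof}

\section{Proof of the main theorem} \label{proof}

We may assume that the point stabilizer is maximal. We may also replace the simple group by a quasisimple cover, since this does not change the proportion of derangements. For a group of prime order the proportion is at least $1/2$, and the sporadic groups and the Tits group can be ignored. Theorem \ref{altthm} covers all but finitely many alternating groups. Theorems \ref{smallthm} and \ref{otherthm} cover all classical groups whose dimension exceeds an absolute constant. The remaining groups of Lie type have only finitely many root systems, and for each of these Theorem \ref{boundedthm} leaves only finitely many groups. Theorem \ref{main} now follows from the classification of finite simple groups. \qed

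\section*{Appendix}

Here we prove Theorem \ref{regss}. By Theorem \ref{boundedthm}, only classical groups of large dimension need be considered. Keep the notation of Section \ref{large}. Let $M$ be a large constant, let $d$ be large in terms of $M$, and let $A$ be the event that $y$ has no cycle of length at most $M$. Implied constants are absolute.

First we bound the probability that $A$ holds and $t$ is not regular. Such a $t$ has a repeated eigenvalue. At the cost of a factor $q+1$ we may take $t$ random in $T$, so that the $\lambda_c$ are independent given $y$. If two eigenvalues belonging to an $m$-cycle $c$ coincide, then $\lambda_c^2=1$ or $\lambda_c^{q^i}=\lambda_c^{\pm1}$ for some $1 \le i \le m/2$. This leaves $O(q^{m/2})$ values for $\lambda_c$. If $c$ shares an eigenvalue with another cycle $c'$ of length $m' \le m$, then $\lambda_c$ is one of at most $2m'$ values determined by $\lambda_{c'}$. The expected number of pairs of cycles of these lengths is at most $1/(mm')$. So the probability in question is at most
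\[ (q+1) \sum_{m>M} \frac{O(q^{m/2})}{q^m-1} = O(2^{-M/2}). \]

Next we show that for an absolute constant $\gamma>0$,
\[ \PP(A \text{ holds and } t \text{ is a derangement}) \ge \gamma/M^2-O(2^{-M}). \]
If $H$ is as in Theorem \ref{otherthm}, use only those $e<d-2M-1$ in the proof of Lemma \ref{ppd}. More than $M$ letters lie outside the long cycle, so by Lemma \ref{short}(1) imposing $A$ costs a factor of at most $2M+1$. If $H$ is as in Theorem \ref{smallthm}, take $L=2k+M$ in its proof. The left side of \eqref{error} becomes $O(2^{-M})$. Counting as in Lemma \ref{short}, the probability that both (i) and $A$ hold is
\[ \sum_{0 \le i<j} p_M(i)\,p_L(n-i) \ge \frac{j}{(2M+1)(2L+1)} \ge \frac{1}{(2M+1)(2M+13)}. \]
Here the term $p_M(0)=1$ makes up for the vanishing terms with $1 \le i \le M$. Prescribing $\sign(y)$, where this is needed, costs a further factor of $2$.

Fixing $M$ large enough and subtracting the two estimates, we find that $t$ is a regular derangement with probability bounded away from $0$. Theorem \ref{regss} follows from the remark after Lemma \ref{sample}. \qed

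\end{document}
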